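\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Families of space curves on quadrics]{Families of space curves on quadrics and their multiplicities in the Hilbert scheme}
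\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every degree $d$ and genus $g$, we determine the irreducible components of the Hilbert scheme of locally Cohen-Macaulay space curves whose general member lies on a quadric, and we compute the multiplicity of each of them. In particular, the two families of curves of subextremal type give components whenever $d\ge 7$ and $g\le\binom{d-3}{2}-2$. This was conjectured by Chiarli, Greco and Nagel, who proved it for $g<0$. Both components are non-reduced, of multiplicity five. The main tool is a discriminant for the deformations of a double curve to which smooth curves are attached.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H_{d,g}$ be the Hilbert scheme of locally Cohen-Macaulay curves of degree $d$ and arithmetic genus $g$ in $\PP^3$. This paper is about the irreducible components of $H_{d,g}$ whose general curve lies on a quadric. The curves with the largest cohomology are of this kind. Martin-Deschamps and Perrin \cite{MDP} proved that the extremal curves are dense in a component, and that this component is almost always non-reduced. Next come the subextremal curves of Nollet \cite{N1} and, more generally, the curves of subextremal type of Chiarli, Greco and Nagel \cite{CGN}. For $d\ge7$ the latter fill two irreducible families: the family $\cF_{SE}$ of subextremal curves and the family $\cF^{(2)}_{SET}$ of those lying in a double plane. The main result of \cite{CGN} says that the closures of both families are components of $H_{d,g}$ if $g<0$. The hypothesis on $g$ serves to rule out integral generizations, and the authors conjecture that $g\le\binom{d-3}{2}-2$ suffices.

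We prove this conjecture as one case of a classification that holds for all $d$ and $g$. The curves on non-integral quadrics that are not arithmetically Cohen-Macaulay form irreducible families $\cF_y$ (on two planes) and $\cF^{(2)}_y$ (on a double plane). These are indexed by the integers $y$ such that $1\le y\le d/2$ and
$$z:=\binom{d-y-1}{2}+\binom y2-g\ \ge\ 1 .$$
Extremal curves correspond to $y=1$ and curves of subextremal type to $y=2$. We show that $\cF^{(2)}_y$, for $y\ge2$, gives a component if and only if $z\ge3$, and that $\cF_y$ gives a component outside a short list of exceptions (Theorem \ref{main}).

We also compute the multiplicity of the Hilbert scheme along each of these components. The values that occur are $1,2,\dots,10$ and $16$. The two components of \cite{CGN}, whose supports are generically smooth, both have multiplicity $5$, and we find the complete local ring of $H_{d,g}$ at their general points (Corollary \ref{conj}).

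The curves themselves were described by Hartshorne \cite[\S5]{H1} for two planes and by Hartshorne and Schlesinger \cite{HS} for a double plane. The latter paper finds the components of the Hilbert scheme of curves in a fixed double plane, whereas our problem is whether the curves can leave the quadric. For $y=1$ the component and its non-reducedness are due to \cite{MDP}. All components of $H_{d,g}$ are known for $d=3$ \cite{N2}, for $d=4$ \cite{NS}, and for the genera $\binom{d-3}{2}$ and $\binom{d-3}{2}-1$, which lie just above the range of the conjecture \cite{AA, S}.

In Section \ref{prel} we fix notation and describe the families $\cF^{(2)}_y$ and $\cF_y$. In most cases their general member is a ribbon with smooth curves attached at points where the local equation is $u^2t=0$.

Section \ref{tails} treats the deformations of such curves. The role of the square of the normal bundle of a ribbon is familiar from smoothing problems, see for example \cite{G}. In our situation a deformation $u^2t+2\eps u+b(t)$ has a discriminant with a double pole, whose leading coefficient is $-\eps^2$. If the line bundle containing the discriminant has no sections, then $b=0$ and $\eps^2=0$. This explains both the conjectured bound and the nilpotents.

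Sections \ref{double} and \ref{two} apply this to a double plane and to two planes. In Section \ref{hilb} we put the results together.

\section{Notation and background}\label{prel}

\noindent{\bf 2.1. Conventions}

\begin{itemize}
\item The ground field $K$ is algebraically closed of characteristic zero.
\item A curve is a locally Cohen-Macaulay subscheme of $\PP^3$ of pure dimension one. ACM means arithmetically Cohen-Macaulay, and $N_C$ is the normal sheaf of $C$ in $\PP^3$.
\item The residual curve of $C$ with respect to the plane $\{x=0\}$ is defined by $\cI_C:x$.
\item Given $d,g$ and $1\le y\le d/2$, we put
$$p=d-y,\qquad z=\binom{p-1}{2}+\binom y2-g,\qquad k=y-z .$$
We only consider those $y$ for which $z\ge1$. Two plane curves of degrees $p$ and $y$ that meet in a scheme of length $k$ form a curve of genus $g$.
\item A component of $H_{d,g}$ is an irreducible component $X$ of the underlying space. We write $\HF(X)=(\dim\fm^i/\fm^{i+1})_{i\ge0}$, where $\fm$ is the maximal ideal of the local ring of $H_{d,g}$ at the generic point of $X$. The sum of the entries is the {\it multiplicity} of $X$.
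\item $A$ is an Artin local $K$-algebra with residue field $K$, and $A\to A/J$ is a {\it small extension} if $\fm_AJ=0$. Deformations are embedded in $\PP^3$.
\item If $C$ is a local complete intersection, a deformation over $A/J$ lifts to $A$ on every affine open set, and the liftings form a torsor under $J\otimes N_C$. A section $\varphi$ acts by replacing each equation $f$ by $f+\varphi(f)$.
\end{itemize}

\medskip
\noindent{\bf 2.2. Curves in a double plane}
\medskip

Let $H=\{x=0\}$ be a plane. We need the following results of \cite[Propositions 2.1, 3.1, 4.1, 4.2 and Corollary 4.3]{HS}.

\begin{proposition}\label{HS}
Let $C\subset 2H$ be a non-ACM curve of degree $d$ and genus $g$. Let $Y$ be its residual curve with respect to $H$, let $y=\deg Y$, and let $P$ be the largest curve in $C\cap H$.
\begin{itemize}
\item[(a)] One has $Y\subseteq P$ and $\deg P=p$, and there is an exact sequence
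$$0\to\cI_Y(-1)\xrightarrow{\ x\ }\cI_C\to\cI_{Z,H}(-P)\to0,$$
where $Z\subset Y$ is a local complete intersection in $H$ of length $z\ge1$.
\item[(b)] Let $\phi$ and $\phi h$ be equations of $Y$ and $P$ in $H$. The curves with a given triple $(Z,Y,P)$ are defined by the kernels of the maps
$$\cI_P\to\cO_Y(Z)(-1),\qquad x\mapsto1,\quad\phi h\mapsto\theta,$$
where $\theta\in H^0(\cO_Y(Z)(p-1))$ is such that the map is onto.
\item[(c)] For fixed $y$, these curves form an open subset of a vector bundle over the scheme of triples. It is irreducible of dimension $2z+\binom{y+1}{2}+\frac12p(p+3)$.
\end{itemize}
\end{proposition}

Letting $H$ vary, we obtain an irreducible family $\cF^{(2)}_y\subset H_{d,g}$. For $y\ge2$ the curve determines $H$, so that
\begin{equation}\label{dim2}
\dim\cF^{(2)}_y=2z+\binom{y+1}{2}+\frac{p(p+3)}2+3 .
\end{equation}
For $y=1$ the curves also lie on the pair of planes $x\phi=0$.

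\medskip
\noindent{\bf 2.3. Curves in two planes}
\medskip

Let $x_1,\dots,x_4$ be coordinates on $\PP^3$. Put $H_i=\{x_i=0\}$, $Q=H_1\cup H_2$, $\ell=H_1\cap H_2$ and $S=K[x_3,x_4]$. Curves on $Q$ are studied in \cite[\S5]{H1}. We include a proof of the description that we use.

\begin{proposition}\label{planes}
Up to interchanging $H_1$ and $H_2$, the non-ACM curves of degree $d$ and genus $g$ on $Q$ are the subschemes defined, for some $y$, by
$$x_1x_2,\qquad x_2G_1,\qquad x_1G_2,\qquad\Phi=x_2h_1f_1+x_1h_2f_2+cf_1f_2 .$$
Here $f_1,f_2\in S$ are coprime forms of degrees $z$ and $z+p-y$, the form $c\in S$ has degree $k$ (so $c=0$ if $k<0$), $h_1,h_2$ are forms on $H_1,H_2$ of degrees $p-1$ and $y-1$, and
$$G_1=x_2h_1+cf_2\neq0,\qquad G_2=x_1h_2+cf_1\ne0 .$$
\end{proposition}

\begin{proof}
Let $C\subset Q$ be a non-ACM curve. Its residual curves with respect to $H_2$ and $H_1$ are non-empty plane curves $P_1\subset H_1$ and $P_2\subset H_2$. Call their equations $G_1,G_2$ and their degrees $p\ge y$. Inside $\cO_{H_1}\oplus\cO_{H_2}$ we have
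$$(x_2G_1)\oplus(x_1G_2)\subseteq\cI_{C,Q}\subseteq(G_1)\oplus(G_2).$$
Thus $\cI_{C,Q}$ corresponds to a subsheaf $\cG$ of $\cO_\ell(-p)\oplus\cO_\ell(-y)$. It is a subbundle, because $\cI_{C,Q}$ has depth two. By the definition of the $P_i$, it meets neither summand. If $\cG=0$, then $C$ is ACM. Hence $\cG$ is a line bundle, embedded by two coprime forms $f_1,f_2$. Writing $z=\deg f_1$ and $k=y-z$, we get
\begin{equation}\label{seqQ}
0\to\cI_{C,Q}\to\cO_{H_1}(-p)\oplus\cO_{H_2}(-y)\xrightarrow{(f_2,-f_1)}\cO_\ell(-k)\to0 .
\end{equation}
This sequence shows that $p,y,z$ are related to $d,g$ as in \S2.1. It also shows that the Rao module of $C$ is a shift of $S/(f_1,f_2)$, so $z\ge1$. The inclusion $\cI_{C,Q}\subset\cO_Q$ means that $f_1G_1=f_2G_2$ on $\ell$, which gives the stated form of $G_1,G_2$. Finally, $\Phi$ restricts to $f_iG_i$ on $H_i$, so it generates $\cG$.

Conversely, given such data, the kernel in \eqref{seqQ} is an ideal of $\cO_Q$ of depth two. It therefore defines a curve with the stated properties.
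\end{proof}

The data vary in an open subset of an affine space, and the Hilbert polynomial is constant. Letting $Q$ vary as well, we obtain an irreducible family $\cF_y\subset H_{d,g}$.

\section{Deformations of ribbons with tails}\label{tails}

In this section we give a criterion for a double curve to stay double under all deformations. We then derive from it the information on the Hilbert scheme that is needed later.

\begin{definition}
A curve $C$ is a {\it ribbon with tails} if the following hold.
\begin{itemize}
\item[(i)] Its support is the union of a smooth connected curve $Y$ and a smooth curve $E$, possibly empty or disconnected. The set $\Delta=Y\cap E$ is finite, and $C=E$ outside $Y$.
\item[(ii)] At each point $q\in Y$ there are formal coordinates $v,u,t$ on $\PP^3$ in which $Y=\{v=u=0\}$ and the ideal of $C$ is
$$(v,u^2)\ \text{ if }q\notin\Delta,\qquad(v,u^2t)\ \text{ if }q\in\Delta .$$
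\end{itemize}
\end{definition}

We fix such a curve and such coordinates, and put $n=\#\Delta$. The closure $W$ of $C\setminus E$ is a double structure on $Y$. Let
$$L=(\cI_Y/\cI_W)^\vee\subset N_Y .$$
This line bundle is locally generated by $\partial_u$. The nilradical of $\cO_C$ is $L^{-1}(-\Delta)$.

\begin{lemma}\label{normal}
Let $U\subseteq\PP^3$ be open and let $C_A$ be a deformation of $C\cap U$ over $A$. At each $q\in Y\cap U$ the coordinates can be lifted so that the ideal of $C_A$ has the normal form
$$(v,\,u^2+b)\ \text{ if }q\notin\Delta,\qquad(v,\,u^2t+2\eps u+b)\ \text{ if }q\in\Delta,$$
with $b\in\fm_A[[t]]$ and $\eps=\eps_q\in\fm_A$. Every normal form over a quotient of $A$ lifts to one over $A$.
\end{lemma}

\begin{proof}
It suffices to lift a normal form along a small extension $A\to A/J$. Lift the coordinates and the coefficients arbitrarily. The equations of $C_A$ differ from the resulting expressions by power series with coefficients in $J$. The first difference is absorbed in $v$, and we may then take the second in $J[[u,t]]$. By changing $u$ and $t$ we remove from it any element of $J\otimes(u)$ if $q\notin\Delta$, and any element of $J\otimes(u^2,ut)$ if $q\in\Delta$. What is left is absorbed in $\eps$ and $b$.
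\end{proof}

At a point of $\Delta$, after inverting $t$, the second equation becomes
\begin{equation}\label{square}
\Big(u+\frac{\eps}{t}\Big)^2+\frac{tb-\eps^2}{t^2}=0 .
\end{equation}
Let $Y_A$ be the relative singular scheme of $C_A\setminus E$, defined by the $2\times2$ minors of the Jacobian matrix. In a normal form its ideal is $(v,u,b,b')$. We call $C_A$ {\it admissible} if $Y_A$ is flat over $A$. This means that $b=0$ at the points outside $\Delta$. By \eqref{square}, it also forces $b=0$ and $\eps^2=0$ in every normal form at a point of $\Delta$. Near such a point, $Y_A$ and $E_A:=C_A\setminus Y$ are then given by
\begin{equation}\label{branches}
Y_A:\ v=0,\ u=-\eps/t,\qquad\qquad E_A:\ v=0,\ t=-2\eps/u .
\end{equation}

\begin{lemma}\label{disc}
Let $A\to A/J$ be a small extension and let $C_A$ be a deformation of $C\cap U$ that is admissible modulo $J$. There is a section
$$\delta(C_A)\in J\otimes H^0(Y\cap U,\,L^2(2\Delta))$$
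which in every normal form equals
$$b\,\partial_u^2\ \text{ if }q\notin\Delta,\qquad\frac{tb-\eps^2}{t^2}\,\partial_u^2\ \text{ if }q\in\Delta .$$
It vanishes if and only if $C_A$ is admissible. The action of $\varphi\in J\otimes N_C$ adds to it $\varphi(u^2)|_Y\,\partial_u^2$, respectively $t^{-1}\varphi(u^2t)|_Y\,\partial_u^2$.
\end{lemma}

\begin{proof}
Let $a$ be a local function on $C_A\setminus E$ that vanishes on $Y_{A/J}$ and whose reduction $\bar a$ generates $L^{-1}$. In a normal form we have $b\in J[[t]]$ and $a=wu+j$, where $w$ is a unit and $j\in J\cO_{C_A}$. Hence $a^2=-w^2b+2wuj$ lies in $J\cO_{C_A}=J\otimes\cO_C$, and
$$-(a^2|_Y)\,\bar a^{-2}=b\,\partial_u^2 .$$
The left side does not depend on the normal form, and the right side does not depend on $a$. So these expressions glue to a section of $J\otimes L^2$ outside $\Delta$. To expand it at $q\in\Delta$, repeat the computation in the complete local ring with $t$ inverted, using \eqref{square}. The remaining claims follow from the formulas.
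\end{proof}

The last formula of the lemma defines a surjection $N_C\to L^2(\Delta)$. We denote its kernel by $\cN$.

\begin{theorem}\label{rigid}
Assume that $H^0(Y,L^2(2\Delta))=0$.
\begin{itemize}
\item[(a)] Every deformation of $C$ is admissible. In particular, $H^0(N_C)=H^0(\cN)$.
\item[(b)] Let $A\to A/J$ be a small extension, let $C_{A/J}$ be a deformation of $C$, and lift its coefficients $\eps_q$ to $A$. If $C_{A/J}$ lifts to $A$, then $\eps_q^2=0$ in $A$ for all $q\in\Delta$. If these equations hold, then $C_{A/J}$ has admissible liftings on the sets of an affine open cover, and it lifts globally if and only if the class $o\in J\otimes H^1(\cN)$ of their differences is zero.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{disc} by induction on the length of $A$.

In (b), the element $\eps_q^2$ does not depend on the chosen lift, so the first claim follows from (a) and Lemma \ref{normal}. If all $\eps_q^2$ vanish, then the section $\delta$ of any local lifting lies in $J\otimes L^2(\Delta)$. On an affine open set it can be cancelled by a section of $J\otimes N_C$. The admissible liftings thus form a torsor under $J\otimes\cN$. Since every global lifting is admissible, (b) follows.
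\end{proof}

We now describe $\cN$. A local section $\varphi$ of $\cN$ gives an admissible first order deformation, hence deformations of $Y\setminus\Delta$ and $E\setminus\Delta$. Let $\varphi_Y$ and $\varphi_E$ be the corresponding rational sections of $N_Y$ and $N_E$. At $q\in\Delta$ we have $\varphi(v)=\alpha$ and $\varphi(u^2t)=u\beta$, where $\alpha\in K[[u,t]]/(u^2t)$ and $\beta\in K[[u,t]]/(ut)$ are arbitrary. Then
\begin{equation}\label{fields}
\varphi_Y(v)=\alpha|_Y,\quad\varphi_Y(u)=\frac{\beta|_Y}{2t},\qquad
\varphi_E(v)=\alpha|_E,\quad\varphi_E(t)=\frac{\beta|_E}{u} .
\end{equation}
The coefficient $\eps$ of this deformation is $\eps_q(\varphi):=\beta(q)/2$.

\begin{lemma}\label{sheaf}
\begin{itemize}
\item[(a)] The kernel of the map $\varphi\mapsto(\varphi_Y,\varphi_E)$ on $\cN$ is
$$\cM=\det N_Y\otimes L^{-2}(-\Delta).$$
Outside $\Delta$, the image is $N_Y\oplus N_E$.
\item[(b)] At $q\in\Delta$ put $x=v+ut$. The image consists of the pairs such that $\varphi_Y(x)$, $\varphi_E(x)$, $t\varphi_Y(u)$ and $u\varphi_E(t)$ are regular and the three functions
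$$t\varphi_Y(u),\qquad\tfrac12u\varphi_E(t),\qquad\varphi_E(x)-\varphi_Y(x)$$
have the same value at $q$. This value is $\eps_q(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{fields} and its analogue outside $\Delta$, where $\varphi(u^2)=u\beta$ and $\varphi_Y(u)=\beta/2$. The kernel consists of the sections with $\beta=0$ and $\alpha$ nilpotent. These are the homomorphisms from $\cI_W/\cI_Y^2=(N_Y/L)^\vee$ to the nilradical $L^{-1}(-\Delta)$, which gives (a).

For (b), note that $\varphi_Y(x)=(\alpha+\beta/2)|_Y$ and $\varphi_E(x)=(\alpha+\beta)|_E$. The restrictions of $\alpha$ to $Y$ and to $E$ are subject only to the condition that they agree at $q$, and the same holds for $\beta$.
\end{proof}

Near $\Delta$ we regard forms as functions, by dividing by powers of a linear form that does not vanish on $\Delta$. Let $D$ be $Y$ or a component of $E$. We say that $D$ is {\it adapted} to a linear form $x$ if $x$ vanishes on $D$ and $x=v+ut$ at every point of $D\cap\Delta$. In this case Lemma \ref{sheaf} gives a map
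$$\pi_D:\cN\to\cO_D(1),\qquad\varphi\mapsto\varphi_D(x).$$
The next lemma computes the image of the first obstruction under $\pi_D$.

\begin{lemma}\label{second}
In Theorem \ref{rigid}(b) let $\fm_A^3=0$ and $J=\fm_A^2$, so that $C_{A/J}$ is given by some $\varphi\in(\fm_A/J)\otimes H^0(\cN)$. Assume $\eps_q^2=0$ for all $q$. Let $D$ be adapted to $x$, and write $\varphi_D(x)=\lambda|_D$, where $\lambda$ is a linear form with coefficients in $\fm_A/J$. At $q\in D\cap\Delta$ let $D'$ be the other branch of $Y\cup E$, and put $\rho=\varphi_{D'}(x)-\lambda|_{D'}$.

Then $\pi_D(o)=0$ if and only if $J\otimes\cO_D(1)$ has a rational section that is regular outside $\Delta$ and whose principal part at each $q\in D\cap\Delta$ is
$$\frac{\rho^2}{t}(q)\cdot\frac1u\ \text{ if }D\subseteq E,\qquad\frac{\rho^2}{u}(q)\cdot\frac1t\ \text{ if }D=Y .$$
\end{lemma}

\begin{proof}
Lift $x+\lambda$ to a linear form $\tilde x$ over $A$. An admissible local lifting gives a local deformation $D_A$ of $D\setminus\Delta$, and $\tilde x|_{D_A}$ is a section of $J\otimes\cO_D(1)$. If the lifting is changed by $\psi\in J\otimes\cN$, this section changes by $-\pi_D(\psi)$. Hence $\pi_D(o)$ is, up to sign, the class defined by the principal parts of the sections $\tilde x|_{D_A}$.

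In a normal form at $q$ we have $\tilde x\equiv ut+\sigma(u,t)$ modulo $v$, with $\sigma\in\fm_A[[u,t]]$. Since $\eps^2=0$, the equations \eqref{branches} give
\begin{align*}
\tilde x|_{E_A}&=-2\eps+\sigma(u,0)-2\eps\,\sigma_t(u,0)/u,\\
\tilde x|_{Y_A}&=-\eps+\sigma(0,t)-\eps\,\sigma_u(0,t)/t .
\end{align*}
Modulo $J$, the expression belonging to $D$ is zero and the other one is $-\rho$.

If $D\subseteq E$, this yields $\sigma(0,0)\equiv2\eps$, $\rho(q)\equiv-\eps$ and $\rho'(q)\equiv-\sigma_t(0,0)$. The principal part is therefore $-2\rho(q)\rho'(q)/u$. If $D=Y$, it yields $\rho(q)\equiv\eps$ and $\rho'(q)\equiv-\sigma_u(0,0)$, and the principal part is $\rho(q)\rho'(q)/t$. As $\rho(q)^2=0$, these are the stated expressions multiplied by $-1$ and $\frac12$, respectively.
\end{proof}

Assume that $H^0(L^2(2\Delta))=0$. Let $R$ be the complete local ring of $H_{d,g}$ at $C$, and let $T=H^0(\cN)$ be its tangent space. Put
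$$V=\text{the image of }\ (\eps_q)_{q\in\Delta}:T\to K^\Delta ,$$
so that $V^*\subseteq T^*$ is spanned by the linear forms $\eps_q$. Let $\fq$ be the kernel of $\Sym^2T^*\to\fm_R^2/\fm_R^3$. If $\fm_A^3=0$, then $\varphi\in(\fm_A/\fm_A^2)\otimes T$ lifts to a deformation over $A$ if and only if the quadrics in $\fq$ vanish on $\varphi$. By Theorem \ref{rigid}, the space $\fq$ contains all $\eps_q^2$.

\begin{proposition}\label{criterion}
Let $\cF\subset H_{d,g}$ be an irreducible family whose general member $C$ is a ribbon with tails such that
$$H^0(L^2(2\Delta))=0\qquad\text{and}\qquad\dim\cF=\dim T-\dim V .$$
Put $X=\overline\cF$ and $\mu=\dim V$.
\begin{itemize}
\item[(a)] $X$ is a component of $H_{d,g}$. If $\mu=0$, its multiplicity is one.
\item[(b)] If $\mu=n$ and $H^1(\cN)=0$, then $\HF(X)=\big(\binom ni\big)_{i\ge0}$.
\item[(c)] Assume that $\mu\le4$, that $\fq\subseteq\Sym^2V^*$, and that there are $\mu+1$ of the forms $\eps_q$ any $\mu$ of which are independent. Then
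$$\HF(X)=\Big(1,\ \mu,\ \binom{\mu+1}{2}-\dim\fq\Big).$$
\end{itemize}
\end{proposition}

\begin{proof}
(a) Compatible normal forms over the rings $R/\fm_R^i$ give elements $\tilde\eps_q\in R$ with linear parts $\eps_q$. By Theorem \ref{rigid}, $\tilde\eps_q^{\,2}=0$. So the ideal $\fn$ generated by these elements is nilpotent, and $\dim R/\fn=\dim R\ge\dim\cF$. But the embedding dimension of $R/\fn$ is $\dim T-\mu=\dim\cF$. Thus $R/\fn$ is regular of dimension $\dim\cF$ and $\fn$ is the nilradical of $R$. If $\mu=0$, then $R$ itself is regular. This proves (a).

Write $R/\fn=B=K[[s_1,\dots,s_N]]$ and make $R$ a $B$-algebra by lifting the $s_i$. Since $C$ is general, the $B$-modules $\fn^i/\fn^{i+1}$ are free, and their ranks are the entries of $\HF(X)$. Hence $\HF(X)$ is the Hilbert function of $\bar R=R/(s_1,\dots,s_N)$.

(b) We claim that the map $K[\eps_q:q\in\Delta]/(\eps_q^2)\to R$ is formally smooth. Consider a small extension $A\to A/J$, a map $R\to A/J$, and lifts of the images of the $\tilde\eps_q$ that have square zero. By Theorem \ref{rigid}(b) the map lifts to $A$. Since $V=K^\Delta$, we can change it by an element of $J\otimes T$ so that the $\tilde\eps_q$ have the prescribed images. This proves the claim. So $R$ is a power series ring over $K[\eps_q]/(\eps_q^2)$, which gives (b).

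(c) In degrees at most two, the associated graded ring of $\bar R$ is $\Sym V^*/(\fq)$. It remains to see that the $\eps_q^2$ generate $\Sym^3V^*$. We may assume that among the $\eps_q$ are a basis $w_1,\dots,w_\mu$ and its sum. Modulo the $w_i^2$, the square of the sum is twice $\sigma_2=\sum_{i<j}w_iw_j$. For $\mu\le2$ there is nothing to prove. For $\mu=3$ we have $w_1\sigma_2\equiv w_1w_2w_3$. For $\mu=4$ the elements $w_i\sigma_2$ are the sums of three of the four squarefree cubic monomials, and these sums are independent.
\end{proof}

\section{The families of curves in a double plane}\label{double}

We now decide when $\cF^{(2)}_y$ gives a component. Put $e=p-y=d-2y$.

\begin{theorem}\label{thm-double}
Let $y\ge2$. The closure $X$ of $\cF^{(2)}_y$ is a component of $H_{d,g}$ if and only if $z\ge3$. In this case $\HF(X)$ is given by the following table.
$$\begin{array}{c|cccc}
&e=0&e=1&e=2&e\ge3\\ \hline
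y=2&(1)&(1,2,1)&(1,3,2)&(1,3,1)\\
y\ge3&(1)&(1,2)&(1,3,1)&(1,3)
\end{array}$$
\end{theorem}

\begin{proof}
Let $C\in\cF^{(2)}_y$ be general. We use the notation of Proposition \ref{HS}. The curves $Y$ and $E=\{x=h=0\}$ are smooth and meet transversally in a set $\Delta$ of $n=ye$ points. The scheme $Z$ consists of $z$ general points of $Y$, and $\theta$ does not vanish on $\Delta$.

\underline{Step 1}. {\it If $z\le2$, then $X$ is not a component.} Write $I_{Z,H}=(\psi,\chi)$, where $\psi$ defines a line transversal to $Y$. The sections $\psi\theta$ and $\chi\theta$ are the restrictions to $Y$ of forms $a_1$ and $a_2$ on $H$, and $\chi a_1-\psi a_2\in(\phi)$. By Proposition \ref{HS}, the sheaf $\cI_C$ is generated by the values at $\tau=0$ of
$$x(x+\tau\psi),\quad x\phi,\quad\psi(\phi h-\tau a_1)-xa_1,\quad\chi(\phi h-\tau a_1)-xa_2 .$$
For $\tau\ne0$ these forms vanish on
$$C_\tau=\{x=\phi h-\tau a_1=0\}\cup\{x+\tau\psi=\phi=0\}.$$
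The two plane curves meet in the $y-z$ points of $Y\cap\{\psi=0\}$ outside $Z$, so $C_\tau$ has genus $g$. The flat limit of $C_\tau$ is contained in $C$ and has the same Hilbert polynomial, hence equals $C$. Since $C_\tau$ lies in no double plane, $X$ is not a component.

From now on let $z\ge3$.

\underline{Step 2}. {\it $C$ is a ribbon with tails and $H^0(L^2(2\Delta))=0$.} At the points of $Y\setminus\Delta$, the sheaf $\cI_C$ is the kernel of a surjection of $\cI_Y$ onto a line bundle on $Y$, so it has the required form. At $q\in\Delta$, extend $\theta$ to a unit and put
$$u=\phi,\qquad t=h/\theta,\qquad v=x-ut .$$
Then $\cI_C=(v,x^2,xu)=(v,u^2t)$. Note that $Y$ and $E$ are adapted to $x$.

The nilradical of $\cO_C$ is $\cI_P/\cI_C=\cO_Y(Z)(-1)$. Hence
$$L^2(2\Delta)=\cO_Y(2)(-2Z),\qquad\cM=\cO_Y(p-1)(2Z).$$
In characteristic zero, a general double point of $Y$ imposes two conditions on any space of sections of dimension at least two. Since $h^0(\cO_Y(2))\le6\le2z$, we obtain $H^0(L^2(2\Delta))=0$.

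\underline{Step 3}. {\it $X$ is a component.} By Lemma \ref{sheaf} there is an exact sequence
$$0\to N_{Y/H}\oplus N_{E/H}\to\cN/\cM\xrightarrow{(\pi_Y,\pi_E)}\cO_Y(1)\oplus\cO_E(1)\to0 .$$
The line bundles $\cM$, $N_{Y/H}=\cO_Y(y)$ and $N_{E/H}=\cO_E(e)$ are non-special. So $(\pi_Y,\pi_E)$ is onto on global sections of $\cN$ and induces an isomorphism
\begin{equation}\label{H1}
H^1(\cN)\cong H^1(\cO_Y(1))\oplus H^1(\cO_E(1)).
\end{equation}
For $\varphi\in T$, the sections $\pi_Y(\varphi)$ and $\pi_E(\varphi)$ are restrictions of linear forms $\lambda_Y$ and $\lambda_E$ on $H$, and $\eps_q(\varphi)=(\lambda_E-\lambda_Y)(q)$. Thus $V$ is the space of restrictions of linear forms to $\Delta$. Its dimension is $0$, $2$ or $3$ according as $e=0$, $e=1$ or $e\ge2$. In all cases $\dim V=h^0(\cO_E(1))$. Therefore
$$\dim T-\dim V=\Big(y(p-1)+2z+1-\binom{y-1}{2}\Big)+\frac{y(y+3)}2+\frac{e(e+3)}2+3 .$$
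This equals the number in \eqref{dim2}, so Proposition \ref{criterion}(a) applies.

\underline{Step 4}. {\it The space $\fq$ is spanned by the $\eps_q^2$.} Let $A$ and $\varphi$ be as in Lemma \ref{second}. We must show that $o=0$. The conic $(\lambda_E-\lambda_Y)^2$, which has coefficients in $J$, vanishes on $\Delta$. So it lies in $J\otimes(\phi,h)$. If $e\le3$, then $H^1(\cO_E(1))=0$. If $e\ge4$, the conic is a multiple of $\phi$, so $\rho^2=0$ in Lemma \ref{second} for $D=E$. In both cases $\pi_E(o)=0$. Exchanging the roles of $Y$ and $E$ gives $\pi_Y(o)=0$. By \eqref{H1}, $o=0$.

\underline{Step 5}. {\it The table.} The cases $e=0$ and $(y,e)=(2,1)$ follow from Proposition \ref{criterion}(a) and (b). If $e=1$ and $y\ge3$, then $\Delta$ consists of at least three collinear points. If $e\ge2$, then no line contains more than $n-2$ points of $\Delta$, so $\Delta$ contains four points no three of which are collinear. Hence Proposition \ref{criterion}(c) applies in these cases. By Step 4, the last entry of $\HF(X)$ is the number of independent quadrics in the linear span of $\Delta$ that contain $\Delta$. As $\Delta$ is a complete intersection of type $(y,e)$, we obtain the table.
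\end{proof}

\section{The families of curves in two planes}\label{two}

In this section $C$ is a general member of $\cF_y$, and we keep the notation of \S2.3. We begin with the case $k\ge0$. Here $C=P_1\cup P_2$ is the union of two smooth plane curves, which meet in nodes at the $k$ zeros of $c$.

\begin{theorem}\label{thm-reduced}
Let $1\le z\le y$. The closure of $\cF_y$ is not a component of $H_{d,g}$ if $(p,y,z)$ is one of the triples
\begin{equation}\label{exceptions}
(3,2,1),\quad(4,3,1),\quad(3,3,2),\quad(y,y,1)\ \text{ with }y\ge2 .
\end{equation}
In all other cases it is a component of multiplicity one.
\end{theorem}

\begin{proof}
If $k=0$, then $C$ is a disjoint union of two plane curves. Such a curve is a smooth point of $H_{d,g}$, and all nearby curves are of the same kind. So let $k\ge1$. Then $y\ge2$ and
$$\dim\cF_y=6+\frac{p(p+3)}2+\frac{y(y+3)}2-k=h^0(N_{P_1})+h^0(N_{P_2})-k .$$

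For the first three triples in \eqref{exceptions} this number is $4d-1$. But $H_{d,g}$ has dimension at least $\chi(N_C)=4d$ at $C$.

Let $p=y$ and $z=1$; for degenerations of the following kind compare \cite{H2}. The complete intersection $\{x_1x_2=\Phi=0\}$ is the union of $C$ and the two skew lines $\{x_i=f_i=0\}$. These lines lie on the smooth quadrics $x_1x_2=\tau f_1f_2$, $\tau\ne0$. On such a quadric, $\Phi$ cuts out the two lines and a curve $C_\tau$ of type $(y-1,y+1)$, which has genus $y(y-2)=g$. The flat limit of $C_\tau$ contains $C$, hence equals $C$. As $C_\tau$ lies on no singular quadric, $\overline{\cF_y}$ is not a component.

In the remaining cases one of the following holds:
\begin{itemize}
\item[(i)] $\deg f_2\ge3$;
\item[(ii)] $\deg f_2=2$ and $k\ge3$;
\item[(iii)] $\deg f_1=\deg f_2=k=2$.
\end{itemize}
Let $\varphi\in H^0(N_C)$. The restriction of $\varphi(x_1x_2)$ to $P_i$ is given by a quadratic form. Let $\kappa_i\in S_2$ be the restriction of this form to $\ell$. The zeros of $f_2$ on $\ell$ lie on $P_1\setminus P_2$, where $\varphi(x_1x_2)=x_2\varphi(x_1)$. Hence $f_2$ divides $\kappa_1$, and likewise $f_1$ divides $\kappa_2$. Moreover $\kappa_1-\kappa_2$ vanishes at the $k$ nodes.

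We claim that $\kappa_1=0$. This is clear in case (i). In case (ii), $\kappa_1=\kappa_2$ is divisible by $f_1f_2$. In case (iii), no non-zero linear combination of $f_1$ and $f_2$ vanishes at two general points.

Thus $\varphi(x_1x_2)$ vanishes at the nodes. At a node, $\Phi,x_1,x_2$ are local coordinates and $\cI_C=(\Phi,x_1x_2)$. So $\varphi$ induces regular sections of $N_{P_1}$ and $N_{P_2}$. They determine $\varphi$, and their values on $\Phi$ agree at each node. These $k$ conditions are independent, since the sections of $N_{P_1/H_1}=\cO_{P_1}(p)$ take arbitrary values at the nodes. Therefore $h^0(N_C)\le\dim\cF_y$, which completes the proof.
\end{proof}

For the rest of this section let $k<0$, that is, $z>y$. Put
$$Y=\ell,\quad E_i=\{x_i=h_i=0\},\quad e_1=p-1,\quad e_2=y-1,\quad m=p+z-1 .$$
The curve $E=E_1\cup E_2$ is smooth. It meets $Y$ in $\Delta=\Delta_1\cup\Delta_2$, where $\Delta_i=E_i\cap Y$ has $e_i$ points. Thus $n=d-2$, and $\Delta$ is the zero set of $h:=(h_1h_2)|_\ell$. The forms $F_i=h_if_i$ have degree $m$, and $F_1F_2$ has simple zeros on $\ell$.

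At a point of $\ell$ where $F_2\ne0$, put $v=\Phi/F_2$ and $u=x_2$. Then $\cI_C=(v,u^2h_1)$. At the points of $\Delta_1$ we take
$$t=-F_1/F_2,\qquad\text{so that}\qquad x_1=v+ut .$$
At the zeros of $F_2$ we exchange the indices. Hence $C$ is a ribbon with tails, and $E_i$ is adapted to $x_i$. We have $L=\cO_\ell(1-m)$, and so
\begin{equation}\label{bundles}
L^2(2\Delta)=\cO_\ell(2k),\qquad\cM=\cO_\ell(2m-n).
\end{equation}

The first order deformations of $C$ will be controlled by the bundle
$$\cS=\{(\xi_1,\xi_2)\in\cO_\ell(y)\oplus\cO_\ell(p)\ :\ f_2\xi_1\equiv f_1\xi_2\bmod h\}.$$
Let $\Lambda\subseteq S_y$ be the space of first components $\xi_1$ of its global sections, and let $\Lambda^2\subseteq S_{2y}$ be the span of the products of two elements of $\Lambda$.

\begin{lemma}\label{syz}
One has $\cS\cong\cO_\ell(1)^2$ and
$$\dim\Lambda=\min(y+1,4),\qquad\dim\Lambda^2=\min(2y+1,9).$$
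Every subset of $\Delta$ imposes the largest possible number of conditions on $\Lambda$ and on $\Lambda^2$.
\end{lemma}

\begin{proof}
The bundle $\cS$ is the syzygy bundle of $(f_2,-f_1,h)$, twisted by $m+1$. By the Hilbert-Burch theorem, it is isomorphic to $\cO_\ell(1)^2$ exactly when these three forms are the signed minors of a $2\times3$ matrix whose columns have degrees $y-1$, $p-1$ and $1-k$. The minors of a general such matrix have no common zero, and the balanced splitting type is an open condition. So the general triple comes from a general matrix.

Let $a_1,a_2$ be the entries of the first column and let $I=(a_1,a_2)$. Then $\Lambda=I_y$ and $\Lambda^2=(I^2)_{2y}$. The free resolutions of $I$ and $I^2$ give the dimensions $4-\max(0,3-y)$ and $9-2\max(0,4-y)$, as claimed. When the second column varies, $h$ runs through $I_n$. This is all of $S_n$, because $n\ge2(y-1)$. Thus $\Delta$ is general with respect to $\Lambda$.
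\end{proof}

\begin{theorem}\label{thm-two}
Let $z>y$. The closure $X$ of $\cF_y$ is a component of $H_{d,g}$ of dimension
$$2p+2z+3+\binom p2+\binom y2+\iota ,$$
where $\iota$ is the number of indices $i$ with $e_i>0$. The sequence $\HF(X)$ is given by the following table.
{\small
$$\begin{array}{c|cccccc}
&p=1&p=2&p=3&p=4&p=5&p\ge6\\ \hline
y=1&(1)&(1,1)&(1,2,1)&(1,2)&(1,2)&(1,2)\\
y=2&&(1,2,1)&(1,3,3,1)&(1,3,2)&(1,3,1)&(1,3,1)\\
y=3&&&(1,4,6,4,1)&(1,4,5)&(1,4,3)&(1,4,3)\\
y=4&&&&(1,4,4)&(1,4,2)&(1,4,1)\\
y\ge5&&&&&(1,4,1)&(1,4,1)
\end{array}$$}
\end{theorem}

\begin{proof}
By \eqref{bundles} we have $H^0(L^2(2\Delta))=0$.

\underline{Step 1}. {\it The tangent space.} Let $\cN_0$ be the kernel of
$$(\pi_{E_1},\pi_{E_2}):\cN\to\cO_E(1).$$
The vector fields $\lambda_1\partial_{x_1}+\lambda_2\partial_{x_2}$, where the $\lambda_i$ are linear forms, give sections of $\cN$ on which all $\eps_q$ vanish. They map onto $H^0(\cO_E(1))$.

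For a local section $\varphi$ of $\cN_0$, Lemma \ref{sheaf} allows us to write
$$\varphi_Y(x_1)=\xi_1/h_2,\qquad\varphi_Y(x_2)=\xi_2/h_1$$
with $\xi_1,\xi_2$ regular. The only further condition on $\varphi_Y$ at $q\in\Delta_1$ is that $t\varphi_Y(x_2)=-\varphi_Y(x_1)$ at $q$. This says that $f_2\xi_1=f_1\xi_2$ at $q$, and the condition at $\Delta_2$ is the same. Hence there is an exact sequence
$$0\to N_{E_1/H_1}\oplus N_{E_2/H_2}\to\cN_0/\cM\to\cS\to0 ,$$
and $\eps_q(\varphi)$ is a fixed non-zero multiple of $\xi_1(q)$ for each $q\in\Delta$. The bundles $\cM$, $N_{E_i/H_i}$ and $\cS$ are non-special. Therefore $H^1(\cN)\cong H^1(\cO_E(1))$ and
$$\dim T=2m+5+\binom p2+\binom y2+h^0(\cO_E(1)).$$
Up to rescaling the coordinates, $V$ is the restriction of $\Lambda$ to $\Delta$. So by Lemma \ref{syz}
$$\dim V=\min(n,y+1,4)=\min(e_1,2)+\min(e_2,2)=h^0(\cO_E(1))-\iota .$$

\underline{Step 2}. {\it $X$ is a component.} We count parameters. The line $\ell$ depends on $4$ parameters, and the double structure $W$ on $2m+1$ more. Each non-empty $E_i$ requires the choice of a plane $H_i\supset\ell$, which is one parameter. This choice determines $F_i|_\ell$ up to a scalar and leaves finitely many possibilities for $\Delta_i$. The plane curves $E_i$ that cut out $\Delta_i$ on $\ell$ depend on $\binom{e_i+1}{2}$ parameters. Hence
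$$\dim\cF_y=2m+5+\binom p2+\binom y2+\iota=\dim T-\dim V,$$
and Proposition \ref{criterion}(a) applies.

\underline{Step 3}. {\it The table for $p\le4$.} Here $H^1(\cN)=0$. If $p\le3$, then $\dim V=n$ and we apply Proposition \ref{criterion}(b). If $p=4$, then $\fq$ is spanned by the $\eps_q^2$, by Theorem \ref{rigid}(b). These $n=y+2$ quadrics are independent by Lemma \ref{syz}, and we apply Proposition \ref{criterion}(c).

\underline{Step 4}. {\it The quadratic equations for $p\ge5$.} Now $\Lambda\cong V$. Let $\fm_A^3=0$, $J=\fm_A^2$ and $\varphi\in(\fm_A/J)\otimes T$. After an automorphism of $\PP^3_A$, we may assume that $\varphi$ is a section of $(\fm_A/J)\otimes\cN_0$. The equations $\eps_q^2=0$ say that $\xi_1^2$ vanishes on $\Delta$. Then so do $\xi_1\xi_2$ and $\xi_2^2$, and we can write
$$\xi_1^2=h\nu_1,\qquad\xi_1\xi_2=h\nu_{12},\qquad\xi_2^2=h\nu_2 .$$
The forms $\nu_1,\nu_{12},\nu_2$ have coefficients in $J$, with $\deg\nu_1=y-p+2$ and $\deg\nu_{12}=2$.

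We apply Lemma \ref{second} to $D=E_1$ with $\lambda=0$. We have $\rho=\xi_1/h_2$, so $\rho^2/t=-\nu_1f_2/f_1$. The sections of $\cO_{E_1}(1)(\Delta_1)$ are the quotients of quadratic forms by $u=x_2$. The same applies to $E_2$. Thus $\varphi$ lifts to $A$ if and only if $\xi_1^2$ vanishes on $\Delta$ and there are $\kappa_1,\kappa_2\in J\otimes S_2$ such that
\begin{align}
f_2\nu_1&=f_1\kappa_1\quad\text{on }\Delta_1,\label{C1}\\
f_1\nu_2&=f_2\kappa_2\quad\text{on }\Delta_2.\label{C2}
\end{align}

We claim that, unless $(p,y)=(5,4)$, these conditions are equivalent to $\xi_1^2=0$.

Suppose that $\xi_1^2=0$. Then \eqref{C1} holds with $\kappa_1=0$. Since $h^2$ divides $(f_2\xi_1-f_1\xi_2)^2$, we have $f_1\nu_2=2f_2\nu_{12}$ on $\Delta$, so \eqref{C2} holds as well.

Conversely, assume the conditions. If $p\ge y+3$, then $\nu_1=0$ for degree reasons. If $n\ge9$, then $\xi_1^2=0$ by Lemma \ref{syz}. The pairs that remain are
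$$(p,y)=(5,3),\ (6,4),\ (5,5),\ (5,4).$$
For these, let $\Pi$ be the space of forms $f_2\nu-f_1\kappa$ with $\nu\in S_{y-p+2}$ and $\kappa\in S_2$. Since $\deg f_1>2$, such a form determines $\nu$ and $\kappa$, and $\dim\Pi=y-p+6$. The points of $\Delta$ are general with respect to $\Pi$, because $\Pi$ depends only on $f_1$ and $f_2$.

For $(5,3)$ and $(6,4)$ we have $\dim\Pi=4\le e_1$, so \eqref{C1} gives $\nu_1=0$.

For $(5,5)$ we have $n=8$ and $\dim\Lambda^2=9$. So the elements of $\Lambda^2$ that vanish on $\Delta$ are the multiples of one form $h\nu_0\ne0$, which depends only on $(f_1,f_2,h)$. We must show that $\nu_0$ does not satisfy \eqref{C1}. If it did for general $f_1,f_2,h_1,h_2$, then it would do so with $\Delta_1$ replaced by any four points of $\Delta$. A quadratic form is determined by its values at three points, so a single $\kappa$ would serve for all these subsets. Then $f_2\nu_0-f_1\kappa$ would be a non-zero element of $\Pi$ vanishing at eight general points. This is impossible, as $\dim\Pi=6$. The claim is proved, and it gives
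$$\dim\fq=\dim\Lambda^2=\min(2y+1,9)\qquad\text{if }(p,y)\ne(5,4).$$

For $(5,4)$, condition \eqref{C2} is empty because $e_2=3$. As $\dim\Pi=5$ and $e_1=4$, condition \eqref{C1} restricts $\nu_1$ to a one-dimensional subspace of $S_1$. Since $\Lambda^2=S_8$, we get $\dim\fq=8$.

In all cases the conditions involve only $\xi_1$, so $\fq\subseteq\Sym^2V^*$. By Lemma \ref{syz} we may apply Proposition \ref{criterion}(c), which gives the rest of the table.
\end{proof}

\section{The components of the Hilbert scheme}\label{hilb}

By a theorem of Ellingsrud \cite{E}, the ACM curves with a given Hilbert function form a smooth irreducible open subset of $H_{d,g}$. So each Hilbert function of an ACM curve on a quadric gives one component, of multiplicity one. The other components are as follows.

\begin{theorem}\label{main}
For all $d$ and $g$, the components of $H_{d,g}$ whose general curve lies on a quadric and is not ACM are exactly the closures of the following families:
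\begin{itemize}
\item[(a)] the curves of type $(a,b)$ on smooth quadrics, where $a+b=d$, $(a-1)(b-1)=g$, $0\le a\le b-2$, and either $a\ge3$ or $b=3$;
\item[(b)] the families $\cF_y$ with $z\ge1$, except for the triples \eqref{exceptions};
\item[(c)] the families $\cF^{(2)}_y$ with $y\ge2$ and $z\ge3$.
\end{itemize}
These components are pairwise distinct. Those in {\rm(a)}, and those in {\rm(b)} with $z\le y$, have multiplicity one. For the others, $\HF(X)$, and hence the multiplicity, is given by Theorems \ref{thm-two} and \ref{thm-double}.
\end{theorem}

\begin{proof}
The ideal sheaf of a curve on a quadric cone is a twist of the structure sheaf or of the ideal sheaf of a ruling, so the curve is ACM. A curve of type $(a,b)$, $a\le b$, on a smooth quadric is ACM unless $b\ge a+2$. By Section \ref{prel}, every other non-ACM curve on a quadric belongs to some $\cF_y$ or to some $\cF^{(2)}_y$ with $y\ge2$. So each component in question is the closure of one of finitely many irreducible families. Theorems \ref{thm-double}, \ref{thm-reduced} and \ref{thm-two} deal with the families $\cF^{(2)}_y$ and $\cF_y$.

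Let $C$ be a general curve of type $(a,b)$ on a smooth quadric $Q$, with $b\ge a+2$. If $b=2$, then $C$ is a pair of skew lines, and this case is included in (b). If $b\ge3$, then $C$ determines $Q$, and the family has dimension
$$(a+1)(b+1)+8=4d+(a-3)(b-3).$$
For $a\le2$ and $b\ge4$ this is less than $4d$, so we do not get a component. If $a\ge3$ or $b=3$, then $H^1(\cI_C(2))=H^1(\cO_Q(2-a,2-b))=0$. Hence
$$h^0(N_C)\le h^0(N_{C/Q})+h^0(\cO_C(2))=(a+1)(b+1)-1+9 ,$$
and we get a component of multiplicity one.

The curves in (a) lie on no singular quadric. The general curves of the families in (b) and (c) are distinguished by the degrees and multiplicities of their irreducible components. So all the listed components are distinct.
\end{proof}

We now specialize to $y=2$, where $z=\binom{d-3}{2}+1-g$ is the number called $r$ in \cite{CGN}. Part (a) below contains the conjecture stated at the end of that paper.

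\begin{corollary}\label{conj}
Let $d\ge7$ and $g\le\binom{d-3}{2}$.
\begin{itemize}
\item[(a)] The closure of $\cF_{SE}$ is a component of $H_{d,g}$. The closure of $\cF^{(2)}_{SET}$ is a component if and only if $g\le\binom{d-3}{2}-2$.
\item[(b)] Let $g\le\binom{d-3}{2}-2$. Then the two components are distinct, have dimension $N=\frac32d(d-5)+19-2g$, and meet in codimension one. Both have multiplicity $5$. At a general point of either one, the complete local ring of $H_{d,g}$ is
$$K[[s_1,\dots,s_N]][w_1,w_2,w_3]\big/\big(w_1w_2,\ w_1w_3,\ w_2w_3,\ w_1^2-w_2^2,\ w_1^2-w_3^2\big).$$
\end{itemize}
\end{corollary}

\begin{proof}
We use three facts from \cite[Theorems 3.2, 3.5(iv) and 5.5]{CGN}, valid for $d\ge7$. A non-degenerate curve is of subextremal type if and only if it contains a planar subcurve of degree $d-2$ whose residual curve is a plane conic. Such a curve is subextremal if it lies on a reduced quadric. The family $\cF_{SE}$ is irreducible.

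It follows that $\cF^{(2)}_{SET}=\cF^{(2)}_2$ and $\cF_2\subseteq\cF_{SE}$. By Theorem \ref{main}, $\overline{\cF_2}$ is a component, so it equals $\overline{\cF_{SE}}$. Together with Theorem \ref{thm-double}, this proves (a).

In (b), the dimensions come from \eqref{dim2} and Theorem \ref{thm-two}. The subextremal curves in double planes lie in both families and have codimension one, by \cite[Theorem 5.4(b)]{CGN}. Since $e\ge3$ and $p\ge5$, both tables give $\HF(X)=(1,3,1)$.

With the notation of the proof of Proposition \ref{criterion}, we have $R=B\oplus\fn$ and $\fn^3=0$. Multiplication is a symmetric bilinear form on $\fn/\fn^2\cong B^3$ with values in $\fn^2\cong B$. Modulo $\fm_B$, it is the equation of the unique conic through the points $\eps_q$. This conic is smooth: it is $Y$ for $\cF^{(2)}_2$, and it is the image of $\ell$ under $\Lambda=S_2$ for $\cF_2$. So the form is non-degenerate and has an orthonormal basis over the complete local ring $B$. Lifting this basis to $w_1,w_2,w_3\in\fn$ gives the stated presentation.
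\end{proof}

In the range of the main theorem of \cite{CGN}, where three components were exhibited, the classification takes a simple form.

\begin{corollary}
If $d\ge7$ and $g<0$, then $H_{d,g}$ has exactly $2\lfloor d/2\rfloor-1$ components whose general curve lies on a quadric. All of them are generically non-reduced, except for the closure of $\cF^{(2)}_{d/2}$ when $d$ is even.
\end{corollary}

\begin{proof}
There are no ACM curves of negative genus, and no families as in Theorem \ref{main}(a). For every $y$ with $1\le y\le d/2$ we have $p\ge4$, and so $z\ge\binom y2+4>\max(y,2)$. Now apply Theorem \ref{main} and the two tables.
\end{proof}

\begin{thebibliography}{MDP}

\bibitem[AA]{AA} S. A\"it Amrane, {\it Sur le sch\'ema de Hilbert des courbes gauches de degr\'e $d$ et genre $g=(d-3)(d-4)/2$}, Ann. Inst. Fourier {\bf 50} (2000), 1671--1707.

\bibitem[CGN]{CGN} N. Chiarli, S. Greco, U. Nagel, {\it Families of space curves with large cohomology}, arXiv:math/0512298.

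\bibitem[E]{E} G. Ellingsrud, {\it Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen-Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 8} (1975), 423--431.

\bibitem[G]{G} M. Gonz\'alez, {\it Smoothing of ribbons over curves}, J. Reine Angew. Math. {\bf 591} (2006), 201--235.

\bibitem[H1]{H1} R. Hartshorne, {\it Generalized divisors on Gorenstein schemes}, $K$-Theory {\bf 8} (1994), 287--339.

\bibitem[H2]{H2} R. Hartshorne, {\it Families of curves in $\PP^3$ and Zeuthen's problem}, Mem. Amer. Math. Soc. {\bf 130} (1997), no.~617.

\bibitem[HS]{HS} R. Hartshorne, E. Schlesinger, {\it Curves in the double plane}, Comm. Algebra {\bf 28} (2000), 5655--5676.

\bibitem[MDP]{MDP} M. Martin-Deschamps, D. Perrin, {\it Le sch\'ema de Hilbert des courbes gauches localement Cohen-Macaulay n'est (presque) jamais r\'eduit}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 29} (1996), 757--785.

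\bibitem[N1]{N1} S. Nollet, {\it Subextremal curves}, Manuscripta Math. {\bf 94} (1997), 303--317.

\bibitem[N2]{N2} S. Nollet, {\it The Hilbert schemes of degree three curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 30} (1997), 367--384.

\bibitem[NS]{NS} S. Nollet, E. Schlesinger, {\it Hilbert schemes of degree four curves}, Compositio Math. {\bf 139} (2003), 169--196.

\bibitem[S]{S} I. Sabadini, {\it On the Hilbert scheme of curves of degree $d$ and genus $\binom{d-3}{2}-1$}, Le Matematiche {\bf 55} (2000), 517--531.

\end{thebibliography}

\end{document}
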